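# Sharp Prediction of Resonance-Assisted Tunneling in the Multi-Resonance Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical exponent of regular-to-chaotic decay rates for a class of non-integrable quantum maps with a dominant resonance chain. All other resonances are retained, and the classical dynamics stays fixed as $\hbar\to0$. The exponent has a closed form. We prove it for most parameter values, by upper and lower bounds that match for weak coupling. It is strictly smaller than the action obtained from the integrable approximation, however weak the non-integrable remainder is. The existing perturbation-free prediction therefore eventually underestimates the rate by an exponentially large factor.

## I. Introduction

A quantum state can leave a phase-space region from which no classical orbit escapes, even if no potential barrier encloses it [1]. In this way the states of a regular island decay into the surrounding chaotic sea. Nonlinear resonance chains inside the island raise the decay rates by many orders of magnitude [2,3], as observed in microwave and optical cavities [4].

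Quantitative predictions start from an integrable approximation containing the dominant $r{:}s$ chain,

$$\mathcal H_{r:s}=\frac{(I-I_{r:s})^2}{2M_{r:s}}-2V_{r:s}\Big(\frac{I}{I_{r:s}}\Big)^{r/2}\cos r\theta .\tag{1}$$

Mertig, Kullig, Löbner, Bäcker and Ketzmerick [5] used its eigenstates $|m_{\rm int}\rangle$ to predict

$$\gamma_m\approx\Gamma_m(t)=\|P\hat U^t|m_{\rm int}\rangle\|^2,\qquad t=0,1,\tag{2}$$

where $\hat U$ is the quantum map and $P$ projects on the leaky region. Fritzsch et al. [6] evaluated this prediction by complex paths. For the leaky region $I>I_L$, weak coupling and fixed $m$, their result has the exponential order $e^{-2S_{\rm int}/\hbar}$, with

$$S_{\rm int}=\frac1r\int_0^{I_L}\ln\frac{I\,|I-2I_{r:s}|}{VI^{r/2}}\,dI,\qquad V=\frac{2M_{r:s}V_{r:s}}{I_{r:s}^{r/2}}.\tag{3}$$

These predictions come without error bounds and contain a single chain. Ref. [5] lists the semiclassical regime, where many resonances contribute, as an open problem. The perturbative scheme of Refs. [2,3] handles finitely many selected chains, also without error control. Numerical work shows that integrable approximations can miss a persistent enhancement, connected with couplings across a separatrix [7,8]. Quasimodes on KAM tori [9] give one-sided bounds only. We know of no earlier determination of the exponent with all resonances present.

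In this paper we add to Eq. (1) a weak kick that is independent of $\hbar$. We prove that $\gamma_m$ then has the exponential order $e^{-2S/\hbar}$, where

$$\boxed{\,S=\frac1r\int_0^{I_{r:s}}\ln\frac{4(I-I_{r:s})^2}{VI^{r/2}}\,dI+\frac1r\int_{I_{r:s}}^{I_L}\ln\frac{(I-I_{r:s})^2}{VI^{r/2}}\,dI\,}\tag{4}$$

up to an error that vanishes with the couplings. The kick does not appear in $S$. Nevertheless, with $L=I_L-I_{r:s}$,

$$r(S_{\rm int}-S)=(L+I_{r:s})\ln\Big(1+\frac{I_{r:s}}L\Big)+(L-I_{r:s})\ln\Big|1-\frac{I_{r:s}}L\Big|>0 .\tag{5}$$

We draw on several known ideas. Complex singularities of orbits govern transitions between distant levels [10], so that weak driving or dissipation can change a tunneling exponent [11]. Keeping only one exponential of the resonance term is the device behind the semi-standard map [12]. Lower bounds by subharmonicity go back to Herman [13].

Section II introduces the system, and Sec. III derives Eq. (4). Section IV compares the result with Eq. (2). Section V discusses its mechanism and limitations, and Sec. VI concludes. Auxiliary statements are proved in the appendices.

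## II. Example System

We define the map in Sec. II A and its decay rates in Sec. II B.

### A. Kicked Normal Form

Fix $r\ge3$, an index $0\le m<r$, and actions $0<I_{r:s}<I_L<I_{\max}$. The signs of $M_{r:s}$ and of the couplings play no role, and we take them positive. Let $|I_n\rangle$ be oscillator states, with $I_n=\hbar(n+\frac12)$ and lowering operator $\hat b$. As in Ref. [5], the resonance term is quantized through $\hat Z_+=V(\sqrt\hbar\,\hat b^\dagger)^r$ and $\hat Z_-=V(\sqrt\hbar\,\hat b)^r$. We study

$$\hat U=e^{-i\hat W/\hbar}e^{-i\hat{\mathcal H}_{r:s}/\hbar},\qquad \hat W=\sum_{i=1}^d\epsilon_i\hat W_i,\qquad \hat W_1=\hat Z_++\hat Z_- .\tag{6}$$

Both generators are compressed to $I_n\le I_{\max}$. The remaining $\hat W_i$, if any, are arbitrary fixed Hermitian polynomials in $\hat I,\hat Z_+,\hat Z_-$. The kick $\hat W_1$ alone already adds the terms $\cos(r\theta-2\pi s't)$ for all integers $s'$.

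The map preserves the span of $e_j=|I_{m+rj}\rangle$, $0\le j\le N$. Put

$$\nu=r\hbar,\qquad a=I_{r:s}-I_m,\qquad T=r/(2M_{r:s}),\qquad \hat p=\hat I-I_{r:s}.$$

Then $\hat pe_j=p_je_j$ with $p_j=\nu j-a$, and $\hat Z_+e_j=Vv_je_{j+1}$ with $v_j^2=\hbar^r(m+rj+r)!/(m+rj)!$.

We shift $\hat W$ so that $\langle e_0|\hat W|e_0\rangle=0$. Up to a phase, $\hat U$ is the propagator over $0\le t\le2$ of

$$i\nu\partial_t\psi=\hat H(t)\psi,\qquad \hat H=\Theta\,T\hat K+(1-\Theta)\,r\hat W,\qquad \hat K=\hat p^2-a^2-\hat Z_+-\hat Z_- ,\tag{7}$$

where $\Theta(t)$ is the indicator function of $[0,1)$.

### B. Regular-to-Chaotic Decay Rates

Let $e_J$ be the first basis state with action above $I_L$. Let $P$ project on $j\ge J$ and $Q$ on $0\le j<J$. The open map is $\hat U_{\rm o}=Q\hat UQ$. It does not change if $\hat U$ is followed by any unitary acting within the leaky region, so that region may carry a chaotic sea. An eigenvector $\psi$ with eigenvalue of modulus $e^{-\gamma/2}$ obeys [5]

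$$1-e^{-\gamma}=\|P\hat U\psi\|^2/\|\psi\|^2.\tag{8}$$

We let $a$ range over a compact interval $\mathcal A\subset(0,I_L)$. Our result allows small exceptional sets, so we may assume $e^{2iTaj}\ne1$ on $\mathcal A$ for $1\le j\le40$. Let $U_\perp$ be the compression of $\hat U$ to $1\le j<J$.

We always choose first $V$ small, then $\epsilon$, then $\hbar$. Constants $C,c>0$ depend on none of these. Constants multiplying powers of $\hbar$ may depend on $V$.

**Lemma 1.** *For small real $V,\epsilon$, there is a set of "typical" $a$ that fills $\mathcal A$ up to measure $O(\hbar)$, satisfies ${\rm dist}(2a/\nu,\mathbb Z)\ge\hbar$, and has the following property. Suppose ${\rm Re}\,a$ is near $\mathcal A$ and one of these conditions holds:*

*(i) $V,\epsilon$ are real and $\hbar^7\le{\rm Im}\,a\le c$;*

*(ii) $V,\epsilon$ are real and $a$ is within $\hbar^6$ of a typical point;*

*(iii) ${\rm Im}\,a>0$ is small and fixed, and $V,\epsilon_i$ are complex, of modulus at most $c\,{\rm Im}\,a$.*

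*Then $\|\hat U\|\le2$, and $\hat U_{\rm o}$ has a simple eigenvalue $\lambda=1+o(1)$ with eigenvector $\psi=e_0+o(1)$, $\langle e_0|\psi\rangle=1$. Both are holomorphic in the parameters, and $\|(\lambda-U_\perp)^{-1}\|\le2\hbar^{-8}$.*

The proof is in App. A. The decay rate of this state is $\gamma_m$.

## III. Prediction in the Multi-Resonance Regime

**Theorem.** *Let $\kappa>0$. Choose $V_0>0$ small enough, then $\varepsilon>0$ small enough. For all sufficiently small $\hbar$,*

$$|\hbar\ln\gamma_m+2S|\le\kappa$$

*for all $(I_{r:s},V,\epsilon)\in\mathcal A\times[V_0,2V_0]\times[\varepsilon,2\varepsilon]^d$ outside a set of relative measure $\kappa$.*

The exceptional set depends on $\hbar$. It allows for resonance peaks and interference dips. Section III A introduces a representation in which $S$ appears naturally. Sections III B and III C prove the two bounds.

### A. A Representation Adapted to the Resonance

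On holomorphic functions of $\xi$, $0<|\xi|<1$, define

$$y=\frac{\xi}{(1+\xi)^2},\qquad \hat x=\nu\xi\partial_\xi-a,\qquad f_j=\xi^j(1+\xi)^{-2p_j/\nu}=\xi^{a/\nu}y^{p_j/\nu}.$$

Differentiation gives

$$\hat xf_j=p_j\frac{1-\xi}{1+\xi}f_j,\qquad \hat x^2f_j=p_j^2f_j-2p_j(2p_j+\nu)f_{j+1}.$$

We therefore identify $e_j$ with $f_j/w_j$, where

$$w_0=1,\qquad \frac{w_{j+1}}{w_j}=\frac{Vv_j}{2p_j(2p_j+\nu)}\quad(0\le j<N).$$

For all other $j\in\mathbb Z$ we set this ratio equal to $V$. The untruncated operators become

$$\hat p=\frac{1+\xi}{1-\xi}\hat x,\qquad \hat Z_+=\hat p^2-\hat x^2,\qquad \hat Z_-=\frac{V^2q(\hat p)}{2\hat p(2\hat p+\nu)}\,y^{-1},\tag{9}$$

where $q$ is the polynomial with $q(p_j)=v_j^2$. They preserve $j\ge0$, because $q(p_{-1})=0$. Note that $\hat K=\hat x^2-a^2-\hat Z_-$ and $\hat x\xi^k=p_k\xi^k$.

A function $\Psi$ has the components and norm

$$\Psi_j=w_j\oint\frac{\Psi}{f_j}\,\frac{1-\xi}{1+\xi}\,\frac{d\xi}{2\pi i\xi},\qquad\|\Psi\|^2=\sum_{j\in\mathbb Z}|\Psi_j|^2.\tag{10}$$

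Define $g$ by $g'(p)=\ln[V(p+a)^{r/2}/(4p^2)]$ and $g(-a)=0$. For typical $a$ and $0\le j\le N$, the product for $w_j$ and Stirling's formula give

$$|w_j|\ge(cV)^j(\hbar^jj!)^{r/2},\qquad \nu\ln|w_j|=g(p_j)+O(\hbar\ln\hbar).\tag{11}$$

Comparison with Eq. (4) shows that

$$Y_0:=|w_J|\,4^{p_J/\nu}=e^{-(S+o(1))/\hbar}.\tag{12}$$

### B. Derivation of the Upper Bound

Let $a$ be typical, and put

$$\Lambda=\ln(1/V),\qquad\delta=\Lambda^{-2},\qquad\mu=V^{1/5},\qquad\ell=\lceil\ln^2\hbar\rceil .$$

We use the annuli $\mathbb A=\{V^{3/2}\le|\xi|\le e^{-\delta}\}$ and $\mathbb A'=\{V^{5/4}\le|\xi|\le V^{3/4}\}$. Let $d_l=e^{2\delta l}$ for $l\ge0$ and $d_l=(e^\delta V^{3/2})^{|l|}$ for $l<0$. A matrix is *tame* if $|B_{kn}|\le\hbar^{-C}(1+|k|+|n|)^Cd_{k-n}$.

Appendix B constructs the following WKB basis on the complexified KAM tori.

**Lemma 2.** *There are functions $\chi_n=\xi^ne^{s_n(\xi,t)}$, $n\in\mathbb Z$, of period 2 in $t$, with $|s_n|\le C\mu/\nu$ on $\mathbb A$. There are also disjoint integer intervals, called cores, with lengths in $[\ell/2,\ell]$. They lie in $n\ge\delta/(2\nu)$ and cover $[0,J]$ up to $C\delta/\nu$ sites. The following hold.*

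*(a) Every $\Psi$ holomorphic on $\mathbb A$ has a unique expansion $\sum c_n\chi_n$ on $\mathbb A'$. For $V^{4/3}\le\rho\le e^{-2\delta}$,*

$$|c_n|\le e^{C\mu/\nu}\rho^{-n}\max_{|\xi|=\rho}|\Psi|.$$

*(b) The matrix defined by $(\hat H-i\nu\partial_t)\chi_n=\sum_k\mathsf H_{kn}\chi_k$ is tame. For $k,n$ in the same core,*

$$\mathsf H_{kn}=E_n\Theta\,\delta_{kn}+O(\nu^{3/2}d_{k-n}).$$

*Here ${\rm Im}\,E_n=O(\nu)$ and $E_{n+1}-E_n=\nu\omega$. The real number $\omega$ depends only on the core, and $|e^{il\omega}-1|\ge\ell^{-5/2}$ for $0<l\le\ell$.*

*(c) For each $n$ in a core there is $w>0$, independent of $t$, with $|\ln(w/|w_n|)|\le\delta/\nu$, such that for $l\ge0$*

$$\|\chi_{n+l}\|\le e^{\delta\ell}w\,(2V^{3/4})^l,\qquad\|\chi_{n-l}\|\le e^{\delta\ell}w\,(2V^{-5/4})^l,$$

$$|c_{n+l}|\le e^{\delta\ell}w^{-1}(2V^{-5/4})^l\,\|\Psi\|.$$

Let $\psi(t)=\sum c_n(t)\chi_n$ be the normalized regular state, evolved over one period, and put $Y=\max_t\|P\psi(t)\|$. We show that the $c_n$ hardly grow until shortly before the leak.

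*Step 1: weights.* Put $\kappa_1=\Lambda^{-1/2}$. Let $n_L$ be the largest $n\le J$ with $|w_n|\ge e^{\kappa_1/\nu}Y_0$. By Eq. (11), $\nu(J-n_L)\Lambda=p_J\ln4+o(1)$ as $V\to0$.

Call a site $k$ *nonresonant* if it lies in a core, at least $\delta\ell$ from its ends, and $|\lambda-e^{-iE_k/\nu}|\ge\ell^{-3}$. By Lemma 2(b), the last condition fails at most once per core. Call $n\le n_L$ *slow* if all sites of $[n,n+\delta\ell]$ are nonresonant. At most $C\delta/\nu$ sites of $[0,n_L]$ are not slow.

Set $\beta_0=1$. Let $\beta_n/\beta_{n-1}$ be $e^{3\delta}$ if $n$ is slow, and $V^{-4/3}$ otherwise. Then

$$d_{k-n}\beta_n\le e^{-\delta|k-n|}\beta_k,\qquad \beta_n\le e^{C\delta\Lambda/\nu}\quad(n\le n_L).\tag{13}$$

Define

$$\mathcal N=\max\Big(\sup_{n,t}\frac{|c_n(t)|}{\beta_n},\ \frac{Y}{e^{2\kappa_1/\nu}Y_0}\Big),$$

which is finite by Lemma 2(a). We bound each quantity in this maximum by $\mathcal N/2$ or by $e^{\delta/\nu}$.

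*Step 2: sites before the first slow site.* On $|\xi|=V^{4/3}$, Eq. (11) gives $\sum_{j=0}^N|f_j/w_j|\le e^{\delta/(2\nu)}$. Lemma 2(a) yields $|c_k|\le e^{\delta/\nu}V^{-4k/3}=e^{\delta/\nu}\beta_k$ for these sites.

*Step 3: sites at distance $0$ to $\delta\ell$ after a slow site.* Truncation and leak produce two defects, $(\hat H-i\nu\partial_t)\psi$ with the untruncated $\hat H$, and $\psi(2)-\lambda\psi(0)$. Both are supported in $j\ge J$ and have norm at most $CY$. By Lemma 2(a) with $\rho=V^{4/3}$, their $k$th coefficients are at most

$$\mathcal Ne^{3\kappa_1/\nu}4^{p_J/\nu}V^{\frac43(J-k)}\le e^{-c/\nu}\mathcal N\,V^{\frac43(n_L+\ell-k)}.\tag{14}$$

For $k\le n_L+\ell$ this is at most $e^{-c/\nu}\mathcal N\beta_k$.

Our site $k$ is nonresonant. In row $k$ of $\mathsf H$, columns outside its core gain a factor $e^{-\delta^2\ell}$ by Eq. (13), which beats every power of $\hbar$. Hence

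$$i\nu\dot c_k=E_k\Theta c_k+O(\nu^{3/2}\mathcal N\beta_k).$$

Integrating over a period and using $c_k(2)=\lambda c_k(0)$, up to the error (14), gives $|c_k|=O(\nu^{1/2}\ell^3)\mathcal N\beta_k\le\mathcal N\beta_k/2$.

*Step 4: all other sites.* These include the resonance zones, where we use only unitarity and Lemma 1. Fix a slow site $n$ and split $\psi=\psi^<+\psi^>$, with $\psi^<=\sum_{k\le n}c_k\chi_k$. Put $\mathcal E=\mathcal N\beta_nw$. The symbol $\lesssim$ allows a factor $e^{C\delta\ell}$, which absorbs all powers of $1/\hbar$.

(i) The function $(\hat H-i\nu\partial_t)\psi^<$ consists of defect terms with $k\le n$, and of terms $\pm\mathsf H_{kl}c_l\chi_k$ with $k,l$ on opposite sides of the cut. Since $\frac54<\frac43<\frac32$, Lemma 2(b,c) and Eq. (14) show that these decay geometrically away from the cut. Their total norm is $\lesssim\mathcal E$. Likewise $\|\psi^<(2)-\lambda\psi^<(0)\|\lesssim\mathcal E$.

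(ii) On $|\xi|=e^{-\delta}$ we have $|\psi^<|\le\mathcal N\beta_ne^{\delta/\nu}$, and $|1/f_j|\le e^{\delta j}4^{p_j/\nu}$ for $j\ge J$. Equation (10) gives

$$\|P\psi^<\|\le\mathcal N\beta_ne^{C\delta/\nu}Y_0\le\mathcal E.$$

The last step uses the definition of $n_L$ and $|w_{n_L}|\le e^{\delta/\nu}|w_n|$. The latter holds because $g'<0$ outside $|p|\le C\sqrt V$.

(iii) On $|\xi|=V^{3/2}$ we have $|\psi^>|\le\mathcal N\beta_ne^{\delta/\nu}V^{3n/2}$. Also $|w_n|\ge V^{1.1n}$, by Eq. (11) and $\nu n\ge\delta/2$. By Eq. (10), the components $j\le0$ of $\psi^>$ have norm at most $\mathcal E$. For $j<0$ they are the negatives of those of $\psi^<$.

By (i)–(iii), the restriction of $\psi^<$ to $0\le j\le N$ solves the truncated equation (7) up to an error $\lesssim\mathcal E$. Duhamel's formula gives $\|(\hat U_{\rm o}-\lambda)Q\psi^>(0)\|\lesssim\mathcal E$. The component $j=0$ is controlled by (iii), and the resolvent bound of Lemma 1 controls the others. A second use of Duhamel's formula gives

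$$\|\psi^>(t)\|\lesssim\mathcal E\quad(0\le t\le2),\qquad Y\lesssim\mathcal E.\tag{15}$$

Now let $n$ be the last slow site before $k$, with $k-n>\delta\ell$. Lemma 2(c), applied to $\psi^>$, yields

$$|c_k|\le e^{C\delta\ell}(2V^{1/12})^{k-n}\mathcal N\beta_k\le\mathcal N\beta_k/2 .$$

*Step 5: the leak.* Apply Eq. (15) at the very last slow site, which lies within $C\delta/\nu$ of $n_L$. Since $\delta\Lambda\ll\kappa_1$,

$$Y\le\mathcal Ne^{(C\delta\Lambda+\kappa_1)/\nu}Y_0\le\tfrac12\mathcal Ne^{2\kappa_1/\nu}Y_0 .$$

Altogether $\mathcal N\le e^{\delta/\nu}$. Equations (8) and (12) give

$$\hbar\ln\gamma_m\le-2S+C\Lambda^{-1/2}.\tag{16}$$

This holds for every typical $a$ and every sufficiently small real $\epsilon$, with thresholds locally uniform in $V\neq0$.

### C. Derivation of the Lower Bound

A lower bound must exclude cancellations among the many tunneling routes. We compute one Taylor coefficient of the leaking amplitude at complex $a$, and then return to real parameters by subharmonicity.

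With $\psi$ from Lemma 1, put $A=V^{-J}\langle e_J|\hat U|\psi\rangle$. For real parameters, Eq. (8) gives $\gamma_m\ge\frac12|V^JA|^2$. In the basis $f_j$, the operator $\hat Z_+$ is independent of $V$, and $\hat Z_-$ is proportional to $V^2$. Hence $A$ is holomorphic also at $V=0$, where all matrices are triangular.

Take $V=0$ and $\epsilon_i=0$ for $i>1$. Equation (9) gives

$$\hat Z_+1=\nu^{-1}[\hat x^2,\hat p]\,1=-\frac{2a}\nu\sum_{k\ge1}(p_k^2-a^2)\xi^k .$$

With $\lambda_k=e^{-iT(p_k^2-a^2)/\nu}$, the closed map therefore has the invariant vector

$$1+\epsilon_1\frac{2ia}{\hbar\nu}\sum_{k\ge1}\frac{p_k^2-a^2}{1-\lambda_k}\,\xi^k+O(\epsilon_1^2).\tag{17}$$

By triangularity, $\psi$ is its part with $j<J$, and the $J$th component of $\hat U\psi$ is $1-\lambda_J$ times its $J$th component. By Eq. (10), the coefficient of $f_J$ in $\xi^k$ is $\frac{p_k}{p_J}\binom{2p_J/\nu}{J-k}$. Thus

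$$\partial_{\epsilon_1}A\big|_{V=\epsilon=0}=\frac{2ia(1-\lambda_J)}{\hbar\nu p_J}\,\frac{w_J}{V^J}\,4^{p_J/\nu}F(a),\tag{18}$$

$$F(a)=4^{-p_J/\nu}\sum_{k=1}^J\binom{2p_J/\nu}{J-k}\frac{p_k(p_k^2-a^2)}{1-\lambda_k}.$$

**Lemma 3.** *For $a_0\in\mathcal A$ and small $\eta>0$, there is $a_*$ with $|a_*-a_0-2i\eta|<\eta$ such that $|F(a_*)|\ge e^{-C\eta^{2/3}/\nu}$ for all small $\hbar$.*

The proof is in App. C.

Put $u=\nu\ln|A|$ and $u_0(a)=-rS-I_L\ln V$. The latter is continuous in $a$ and independent of $V$. Let $\Lambda_0=\ln(1/V_0)$ and $\eta=\Lambda_0^{-4}$. Equation (18), Lemma 3 and Cauchy's estimate give a point with $a=a_*$, $V=0$, $|\epsilon_1|=\hbar$ and $\epsilon_{i>1}=0$ at which

$$u\ge u_0(a_0)-C\eta^{2/3}.\tag{19}$$

The function $u$ is subharmonic in each variable, so it is bounded by its average over harmonic measure. We average in two stages. Throughout, $u\le C\Lambda_0$, by Lemma 1 and the maximum principle in $V$.

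(i) Let $V$ range over the disc $|V|<\sqrt{V_0}$, slit along the real points with $|V|\ge V_0$. The circle has harmonic measure $O(\sqrt{V_0})$, and the density on $[V_0,2V_0]$ is at least $c/V_0$. Treat each $\epsilon_i$ in the same way, with $\varepsilon$ in place of $V_0$. Lemma 1(iii) covers this domain.

(ii) For real $V,\epsilon$ on the slits, let $a$ range over the part of the upper half-disc $|a-a_0|<c$ covered by Lemma 1(i,ii). A Brownian path from $a_*$ hits the line ${\rm Im}\,a=\hbar^7$ above an atypical point with probability $o(1)$. From above a typical point, it reaches the real axis within distance $\hbar^6$ with probability $1-O(\hbar)$. So the harmonic measure differs from that of the full half-disc by $o(1)$ in total variation as $\hbar\to0$. The latter has density at least $c/\eta$ on $|a-a_0|\le\eta$, and mass $O(\sqrt\eta)$ on $|a-a_0|\ge\sqrt\eta$.

We obtain a probability measure under which the mean of $u$ obeys Eq. (19). Outside a set of probability $O(\Lambda_0^{-2})$, the parameters are real, and $a$ is typical and within $\sqrt\eta$ of $a_0$. There Eq. (16) gives $u\le u_0(a_0)+o(1)$ as $V_0\to0$.

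The mean of the positive part of $u-u_0(a_0)$ therefore tends to zero with $V_0$. By Eq. (19), so does the mean of the negative part. Up to the $o(1)$ error in (ii), our measure dominates a fixed multiple of the uniform distribution on

$$[a_0-\eta,a_0+\eta]\times[V_0,2V_0]\times[\varepsilon,2\varepsilon]^d.$$

Markov's inequality gives $\hbar\ln\gamma_m\ge-2S-\kappa$ outside an arbitrarily small fraction of this box. Finitely many such intervals, with bounded overlap, cover $\mathcal A$. Together with Eq. (16), this proves the theorem. ∎

## IV. Results

Carrying out the integrals in Eq. (4) gives

$$S=\frac{I_{r:s}}r\ln\frac{2I_{r:s}^2}{e^2M_{r:s}V_{r:s}}+\frac Lr\ln\frac{L^2}{2e^2M_{r:s}V_{r:s}}-\frac{I_L}2\ln\frac{I_L}{eI_{r:s}}.$$

The new prediction needs no classical data beyond those used in Ref. [6].

Subtracting Eq. (4) from Eq. (3) gives Eq. (5). Its right-hand side vanishes at $I_{r:s}=0$. At fixed $L$, its derivative is $\ln[(L+I_{r:s})/|L-I_{r:s}|]>0$, which proves its positivity.

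Appendix D shows that $\hbar\ln\Gamma_m(t)\le-2S_{\rm int}+o(1)$ for most parameters, using the exact eigenstate $|m_{\rm int}\rangle$. Combined with the theorem, this gives the following.

**Corollary.** *In the regime of the theorem, outside a set of relative measure $\kappa$,*

$$\frac{\gamma_m}{\Gamma_m(t)}\ge\exp\frac{2(S_{\rm int}-S)-\kappa}{\hbar},\qquad t=0,1.$$

For example, $I_L=2I_{r:s}$ gives $e^{2(S_{\rm int}-S)/\hbar}=4^{I_L/(r\hbar)}$. Equation (2) then misses a factor of four for every resonance step between the center and the leak.

## V. Discussion

### A. Tunneling through the Separatrix

The path behind Eq. (3) keeps the energy of the initial torus all the way to the leak. Equation (4) can be read as a different route with two stages.

(i) The first integrand is the distance from the real angle axis to the complex singularity of the torus with action $I$. Its integral is the Landau exponent [10] for a transition from the center to the separatrix of the chain. The drive supplies the energy difference.

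(ii) The second integral is the action of the complex path from the separatrix to the leak.

Energy conservation closes this route at $\epsilon=0$. A typical kick of any small strength opens it. The limits $\epsilon\to0$ and $\hbar\to0$ therefore do not commute. This agrees with the role of the separatrix seen numerically for tunnel splittings [7].

### B. Limitations

(a) The theorem determines the exponent. It gives neither the prefactor nor the shapes of the peaks.

(b) It is proved for the normal form (1) with weak coupling, an $r$-fold symmetric polynomial kick, the leak $I>I_L$, and $m<r$. It does not cover the standard map at the parameters of Ref. [5].

(c) It is asymptotic, and does not contradict the numerical agreement at moderate $1/h$ found in Refs. [5,6]. Heuristically, the new route requires the quantum $h=2\pi\hbar$ of the drive to fall below the energy distance $I_{r:s}^2/(2|M_{r:s}|)$ to the separatrix. For the data of Ref. [5] at kicking strength $3.4$, this means $1/h\gtrsim900$.

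## VI. Summary and Outlook

We have determined the semiclassical exponent of resonance-assisted decay for the non-integrable maps (6), with all resonances included. It is given by Eq. (4), and it lies below the action of the integrable approximation by the amount (5).

Three problems remain: (a) the prefactor and the crossover from Eq. (3) to Eq. (4); (b) strong coupling and general island shapes; (c) several degrees of freedom, where KAM tori no longer separate phase space.

## Appendix A: Proof of Lemma 1

Let $U^0$ be the map whose generators are truncated to $j\le40$. Since $r\ge3$, we have $H_{jk}/\nu=O(\hbar^{|j-k|/2})$ for bounded $j,k$. Thus $U^0$ tends to ${\rm diag}(e^{ij\omega_0})$, with $\omega_0=2Ta+O(\epsilon)$. It has a simple eigenvalue $\lambda^0\to1$, holomorphic on a fixed complex parameter neighborhood and of modulus one for real parameters.

For $z$ near 1, let $\psi^0(z)$ have zeroth component 1 and solve the rows $j\ge1$ of $U^0\psi^0=z\psi^0$. Its components are $O(\hbar^{j/2})$ throughout a period. If the propagator of Eq. (7) is bounded, Duhamel's formula gives $\|(\hat U-U^0)\psi^0\|=O(\hbar^{20})$.

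Suppose also that $\|(\lambda^0-U_\perp)^{-1}\|\le\hbar^{-8}$. For $|z-\lambda^0|\le\hbar^8/2$, the analogous vector $\psi(z)$ for $\hat U_{\rm o}$ then equals $\psi^0(z)+O(\hbar^{12})$. By Rouché's theorem, $z-\langle e_0|\hat U|\psi(z)\rangle$ has exactly one zero $\lambda$ in this disc. This gives the lemma. We now check the two suppositions in each case, writing $\hat je_j=je_j$.

(i) Solutions obey $\partial_t\|\varphi\|^2=-4T\Theta\,{\rm Im}(a)\langle\varphi|\hat j|\varphi\rangle$. A unit vector initially orthogonal to $e_0$ acquires a zeroth component of size only $O(\hbar^{1/2})$. Hence $\|U_\perp\|\le1-c\,{\rm Im}\,a$, while $|\lambda^0|\ge1-o(1)\,{\rm Im}\,a$.

(ii) By the estimates in (i), $R=(1-U_\perp/\lambda^0)^{-1}$ is holomorphic with positive real part for $0<{\rm Im}\,a<c$, and bounded at ${\rm Im}\,a=c/2$. Kolmogorov's weak-type inequality [14], applied to its quadratic forms, gives $|\{a\in\mathcal A:|R_{jk}|>s\}|\le C/s$. So $\|R\|\le\hbar^{-4}$ outside measure $CJ^3\hbar^4=O(\hbar)$. Call the remaining points typical if also ${\rm dist}(2a/\nu,\mathbb Z)\ge\hbar$. Since $\|\partial_a\hat U\|\le C/\hbar$, the required bounds persist within distance $\hbar^6$.

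(iii) Conjugate by $\exp[T\,{\rm Im}(a)\min(t,2-t)\hat j]$, which spreads the damping over the whole period. The terms of $\hat H/\nu$ containing $V$ or $\epsilon$ remain bounded, as forms, by $C(|V|+|\epsilon|)(\hat j+\hbar)$. Hence

$$\partial_t\|\varphi\|^2\le-c\,{\rm Im}(a)\langle\varphi|\hat j|\varphi\rangle+C\hbar\|\varphi\|^2,$$

and we conclude as in (i). ∎

## Appendix B: Proof of Lemma 2

### 1. Complexified Tori

We use the KAM theorem in the following form [15–17].

> Let a real-analytic exact symplectic map be $O(\epsilon)$-close to an integrable twist map on $|{\rm Im}\,\vartheta|<s$ times a complex neighborhood of an action interval. Fix $s'<s$ and $c_0>0$. For small $\epsilon$, each invariant circle with $|k\omega-2\pi l|\ge c_0k^{-2}$ for all $k\ge1$, $l\in\mathbb Z$ persists. Its parametrization, which conjugates the map to the rotation by $\omega$, is holomorphic on $|{\rm Im}\,\vartheta|<s'$. It tends to the unperturbed one as $\epsilon\to0$, uniformly and in the Lipschitz norm in $\omega$.

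Arbitrary $s'<s$ is covered by the a posteriori theorem of Ref. [16]. The Lipschitz statement follows from that theorem and local uniqueness [17]. Indeed, the circle of frequency $\omega'$, shifted by the unperturbed action difference, is invariant with frequency $\omega$ up to $O(\epsilon|\omega-\omega'|)$.

The classical form of Eq. (9) is

$$p=\frac{1+\xi}{1-\xi}x,\qquad Z_+=4yp^2=VI^{r/2}e^{i\phi},\qquad K=x^2-a^2-\frac{V^2I^r}{Z_+},$$

with $I=p+a$ and $\phi=r\theta$. We have $x\,d\ln\xi=p\,d\ln y$ and $\ln y=g'(p)+i\phi$. So $(x,-i\ln\xi)$ are canonical coordinates.

Let $X=[\delta-a,-\delta]\cup[\delta,I_L-a]$. Take $x$ in the complex $\delta/4$-neighborhood of $X$, and $V^{3/2}/3\le|\xi|\le e^{-\delta/10}$. There the last term of $K$ is at most $V^{1/2}\delta^{-C}$. By the implicit function theorem, the level curves of $K$ are graphs $x=\bar x+O(V^{1/3})$, labeled by their mean $\bar x$. The generating function $\int x\,d\ln\xi$ defines action-angle variables, in which the flow has nonzero twist.

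The real curves lie at $|\xi|\approx e^{g'(\bar x)}\in[V^{1.1},V^{0.9}]$. The functions $I,Z_\pm$ are holomorphic in the angle from there out to $|\xi|=e^{-\delta/5}$. By reflection they are holomorphic on the symmetric strip, whose other half extends beyond the inner edge of the annulus. The kick is $O(\epsilon)$ on this strip. We apply the KAM theorem on finitely many short subintervals of $X$, on each of which the strip has almost constant width.

We obtain a closed set $\mathcal C\subset X$ of actions, with $|X\setminus\mathcal C|\le\delta$. Each $\bar x\in\mathcal C$ labels a real Diophantine invariant circle. Its continuation at time $t$ is a graph $x=\xi\partial_\xi\mathcal S$ with an angle variable $\zeta$, where

$$\mathcal S=\bar x\ln\xi+\sigma(\xi,t),\qquad i\partial_t\mathcal S=H-E\Theta,\qquad\zeta=\xi e^{\tau(\xi,t)},\qquad D_t\ln\zeta=i\omega\Theta.$$

Here $D_t$ is the derivative along the flow, $\sigma(\cdot,0)$ has mean zero, and the constant $E$ makes $\sigma$ periodic in $t$. On $\mathbb A$, enlarged by a factor $e^{\delta/2}$, the quantities $|\sigma|$, $|\tau|$ and the Lipschitz constant of $\sigma$ in $\bar x$ are at most $V^{1/4}$.

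### 2. The Basis

Conjugation by $\xi^{a/\nu}e^{\mathcal S/\nu}$ replaces $\hat x$ by $x+\nu\xi\partial_\xi$. To first order in $\nu$, it turns $\hat H-i\nu\partial_t$ into $E\Theta-i\nu(D_t+h_1)$, with a bounded holomorphic function $h_1$. Since $\omega$ is Diophantine, Laurent expansion in $\zeta$ solves

$$D_t\alpha+h_1=i\bar h\,\Theta$$

with a bounded periodic $\alpha$ and a bounded constant $\bar h$.

Divide $\mathbb Z$ into blocks of $\ell$ sites. If the $p$-interval of a block meets $\mathcal C$, choose one $\bar x$ in the intersection, and remove $\delta\ell$ sites at each end of the block. What remains is a core. On it define

$$s_n=\frac{\sigma+(p_n-\bar x)\tau}\nu+\alpha,\qquad E_n=E+\omega(p_n-\bar x)+\nu\bar h.$$

Put $s_n=0$ if ${\rm dist}(p_n,X)\ge\delta/2$, and interpolate linearly in $n$ elsewhere. Between consecutive cores, $|s_n-s_{n'}|\le V^{1/4}(|n-n'|+5\ell)$ and $|n-n'|\ge\delta\ell$. The same estimate applies next to the regions where $s_n=0$. Hence $|s_{n+1}-s_n|\le\mu$ for all $n$.

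*Proof of (a).* Put $\tilde\chi_k[\Psi]=\oint(\Psi/\chi_k)\,d\xi/(2\pi i\xi)$. Integrating on the boundary circles of $\mathbb A$ gives, with $l=k-n$,

$$|\tilde\chi_k[R\chi_n]|\le e^{(\mu-\delta)|l|}d_l\sup_{\mathbb A}|R|,\qquad|\tilde\chi_k[\chi_n]-\delta_{kn}|\le\mu|l|e^{(\mu-\delta)|l|}d_l.\tag{B1}$$

The norm $\|B\|_*=\sum_l\sup_n|B_{n+l,n}|/d_l$ is submultiplicative. In it, the Gram matrix $\tilde\chi_k[\chi_n]$ is $1+O(\mu/\delta^2)$, so its inverse has norm at most 2.

The maps $c\mapsto\sum c_n\chi_n$ and $\Psi\mapsto\tilde\chi[\Psi]$ differ from Laurent synthesis and analysis by finite rank, so they have index zero. Their product is invertible, hence both are. A bound on $\tilde\chi_k[\Psi]$ whose successive ratios lie in $[e^{2\delta},e^{-\delta}V^{-3/2}]$ passes to $c_k$ with a factor 2. Cauchy's estimate now gives (a).

*Proof of (b).* Tame matrices form an algebra. By Eq. (B1), it contains $\hat x$, $\partial_t$, and multiplication by functions bounded on $\mathbb A$.

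Further, $\hat x\chi_n=p_n(1+R_n)\chi_n$ with $|R_n|\le C\mu/\delta^2$, because $s_n=0$ for $|p_n|\le\delta/2$. A Neumann series in $\|\cdot\|_*$ shows that $\hat x^{-1}$ is tame for typical $a$. The same holds for $(\hat x+\nu/2)^{-1}$. Since

$$\hat p+\frac\nu2=\frac{(1+\xi)^2}{1-\xi}\Big(\hat x+\frac\nu2\Big)\frac1{1+\xi},$$

all operators in Eq. (9) are tame.

For $n$ in a core, $\chi_n=\xi^{a/\nu}e^{\mathcal S/\nu}\zeta^{(p_n-\bar x)/\nu}e^\alpha$, where the power of $\zeta$ is at most $\ell$ in modulus. Expand the two conjugated inverses in finite geometric series. The remainders are tame operators applied to $\chi_n\,O((\nu\ell)^k)$, with $k$ as large as we wish. The equations for $\mathcal S$, $\zeta$ and $\alpha$ then give

$$(\hat H-i\nu\partial_t)\chi_n=[E_n\Theta+O(\nu^2\ell^2)]\chi_n$$

up to these remainders. Equation (B1) yields (b).

### 3. Physical Norms

*Proof of (c).* Fix $n$ in a core and put $X_j=w_j\chi_n/f_j$. The component $(R\chi_n)_j$ is a contour integral of $RX_j$ times a bounded factor, and $\tilde\chi_n[Re_j]$ is one of $RX_j^{-1}$. We choose a contour in $\mathbb A'$ for each $j$ and each sign.

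(i) Let $|p_j-\bar x|\le\delta^4$. Write the torus as $p=p(\phi,t)$. This function is real for real $\phi$ and holomorphic for $|{\rm Im}\,\phi|\le1$, with $|p-\bar x|+|\partial_\phi p|\le\mu$. Integrating $d\mathcal S=p\,d\ln y$ gives

$$\mathcal S-p_j\ln y+g(p_j)=C_0(t)+\big[g(p_j)-g(p)-(p_j-p)g'(p)\big]+i\int_0^\phi(p-p_j)\,d\phi',$$

where $C_0$ is the value of $\mathcal S+g-pg'$ at $\phi=0$. We have $\dot C_0=-i(H-E\Theta)$ with $H$ real. Periodicity makes $E$ real, so ${\rm Re}\,C_0$ is constant. The modulus $|\zeta|$ is also constant on the real torus. With this value, put

$$w=e^{{\rm Re}\,C_0/\nu}|\zeta|^{(p_n-\bar x)/\nu}.$$

Since ${\rm Re}\,C_0=g(\bar x)+O(\mu)$, Eq. (11) gives $|\ln(w/|w_n|)|\le C\mu/\nu$.

Use the contour $\phi=\varphi\pm i\Delta/\delta^2$, with $\varphi$ real and $\Delta=p(\varphi)-p_j$. On it the square bracket is $O(\Delta^2/\delta)$. The last term has real part $\mp(1+o(1))\Delta^2/\delta^2$ and dominates it. Since $|{\rm Im}\,\phi|\le2\delta^2$, the power of $\zeta$ changes by at most $e^{C\delta^2\ell}$. Hence $|X_j/w|^{\pm1}\le e^{\delta\ell/2}$.

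(ii) Let $|p_j-\bar x|>\delta^4$. By Eq. (11), on $\mathbb A'$,

$$|X_j/w|=(V/|\xi|)^{j-n}e^{O(|j-n|\ln\Lambda)}.$$

For either sign, one of the two boundary circles gives $|X_j/w|^{\pm1}\le V^{|j-n|/5}$.

Summing over $j$, for $|R|\le1$ on $\mathbb A'$, we obtain

$$\|R\chi_n\|\le e^{\delta\ell}w,\qquad|\tilde\chi_n[R\Psi]|\le\tfrac12e^{\delta\ell}w^{-1}\|\Psi\|.$$

Taking $R$ proportional to $(\chi_k/\chi_n)^{\pm1}$ and inverting the Gram matrix gives (c). ∎

## Appendix C: Proof of Lemma 3

Let $B(x)=4^{-p_J/\nu}\binom{2p_J/\nu}{(p_J-x)/\nu}$, an even function, and now put $L=I_L-a$. For small complex $x$, Stirling's formula gives $B=\nu^{1/2}B_0e^{-G/\nu}$. Here $B_0$ is holomorphic, $|B_0|$ is bounded above and below, and

$$G(x)=(L+x)\ln(1+x/L)+(L-x)\ln(1-x/L)=x^2/L+O(x^4).$$

Put $x_1=\eta^{1/5}$. We call terms $O(e^{-c\sqrt\eta/\nu})$ negligible.

The ratio $|B(x+\nu)/B(x)|=|p_J-x|/|p_J+x+\nu|$ shows that $|B(p_k)|$ is unimodal. So the terms of $F$ with $|{\rm Re}\,p_k|>3x_1$ are negligible. For the others, $|\lambda_k|\le e^{-c\eta/\nu}$, and we may replace $(1-\lambda_k)^{-1}$ by $\sum_{0\le t\le\eta^{-1/2}}\lambda_k^t$.

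Write the sum over $k$ as an integral with kernel $(e^{2\pi i(x+a)/\nu}-1)^{-1}$, around a rectangle of half-height $\eta$ whose vertical sides pass midway between poles. On this rectangle $|e^{-iTt(x^2-a^2)/\nu}|\le1$. Expand the kernel geometrically on the horizontal sides, up to order $\eta^{-1/2}$, and move each term to the real axis. The remainder is negligible. So are all vertical pieces, since $x_1^2\gg\sqrt\eta$. Up to negligible terms,

$$F=\sum_{0\le t\le\eta^{-1/2}}\ \sum_{|n|\le\eta^{-1/2}}\frac{e^{i(Tta^2+2\pi na)/\nu}}\nu\int_{-3x_1}^{3x_1}x(x^2-a^2)B(x)\,e^{i(2\pi nx-Ttx^2)/\nu}dx .$$

There are three cases.

(i) For $n=0$ the integrand is odd, and the integral vanishes.

(ii) For $\pi|n|>2Ttx_1$, restrict to $|x|\le x_1$ and shift the contour by $i\,{\rm sgn}(n)x_1^2$. The integral is $O(e^{-cx_1^2/\nu})$, so the term is negligible.

(iii) For $0<\pi|n|\le2Ttx_1$, the time $t\ge c/x_1$ is large. With $x_0=\pi n/(Tt)$, the phase $-G-iTt(x-x_0)^2$ has a nondegenerate saddle at $x_0(1+O(1/t))\ne0$. Deform the contour to the line through this saddle with a small fixed negative slope, joined vertically to $\pm3x_1$. The real part of the phase is strictly concave on the line, and at most $-cx_1^2$ on the vertical pieces.

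In case (iii), Laplace's method gives a contribution $C_{t,n}e^{\Phi_{t,n}(a)/\nu}$. The modulus $|C_{t,n}|$ is bounded above and below as $\hbar\to0$, and

$$\Phi_{t,n}(a)=i\Big(Tta^2+2\pi na+\frac{\pi^2n^2}{Tt}\Big)+O(x_0^2).$$

The error term is holomorphic on a fixed neighborhood of $a_0$. Comparing second and first derivatives shows that no two of the $\Phi_{t,n}$ differ by a constant. We can therefore choose $a_*$ in the stated disc where their finitely many real parts are all distinct.

The pair $n=1$, $t=\lceil\eta^{-1/3}\rceil$ belongs to case (iii) and has ${\rm Re}\,\Phi_{t,n}\ge-C\eta^{2/3}$. The largest term is at least of this size, and it dominates all others, including the negligible ones. ∎

## Appendix D: The Integrable Prediction

Let $\varphi=|m_{\rm int}\rangle$, with $\hat K\varphi=E\varphi$. The truncation of App. A shows that $E$ agrees up to $O(\hbar^{20})$ with a function of $a$ that is $O(\hbar^2)$, together with its derivative.

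Let $D_j$ be the determinant of $\hat K-E$ restricted to sites $\ge j$. Cramer's rule gives

$$|\varphi_j/\varphi_0|=|D_{j+1}/D_1|\prod_{l<j}Vv_l.$$

Factor $(\nu\hat j)^{1/2}$ out of both sides of the matrix. Then $D_j=\prod_{l\ge j}\nu l\,(z_l^{(j)}-2a)$, where $z_l^{(j)}=\nu l+O(V)$ by Weyl's inequality.

Up to $O(\hbar^{19})$, each $z_l^{(1)}-2a$ is a function of $a$ with slope $-2+o(1)$. Outside a set of measure $O(\hbar)$, all these functions exceed $\hbar^2$ in modulus. The logarithm of each modulus differs from $\ln(|\nu l-2a|+CV)$ by $O(V\Lambda)$ in $L^1(da)$. Markov's inequality gives, for most $a$ and all $j$,

$$\nu\ln|\varphi_j|\le\int_0^{\nu j}\ln\frac{VI^{r/2}}{I|I-2a|}\,dI+o(1).$$

With the weight $D=V^{2\max(J-\hat j,0)}$, it follows that $\|P\varphi\|\le\|D\varphi\|\le e^{-(S_{\rm int}-o(1))/\hbar}$. This bounds $\Gamma_m(0)$. Since $\hat W$ is a band matrix, $\|De^{-i\hat W/\hbar}D^{-1}\|\le e^{C_V\varepsilon/\hbar}$, with $C_V$ independent of $\varepsilon$ and $\hbar$. The same bound therefore holds for $\Gamma_m(1)$. ∎
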